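\documentclass{svproc}
\usepackage{url}
\usepackage{amssymb,amsfonts,amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}
\mainmatter
\title{Point transformations and moving poles: all polynomially solvable extensions of the quantum time-dependent mass oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Polynomially solvable extensions of the time-dependent mass oscillator}
\institute{}
\maketitle

\begin{abstract}
The oscillator with time-dependent mass, frequency and driving force has solutions that are, up to a common factor, polynomials of every degree. We determine all smooth real potentials $V(x,t)$ on the line with this property, allowing finitely many degrees to be missing. They form one family for each $n\geq0$, in which the oscillator is extended by a rational term with $2n$ moving complex poles and $4n$ real parameters. For every member we give the propagator, an orthonormal basis of elementary solutions and differential constants of motion. We also decide which members are point transformations of a stationary system. For $n\geq2$ almost none of them is, and almost none has a nontrivial invariant of order two or less. The known oscillator solution is the case $n=0$, and the rational extensions built from Hermite Wronskians are four-parameter subfamilies.
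\end{abstract}

\section{Introduction}
Particles in driven traps are described by time-dependent Hamiltonians, and few of these can be solved exactly. The basic example is the parametric oscillator, which Lewis and Riesenfeld solved by diagonalizing a quadratic invariant~\cite{LR}. Following~\cite{ZR}, Zelaya and Hussin~\cite{ZH} obtained the oscillator with arbitrary mass, frequency and force as a point transformation of the stationary one. This yields the invariant and an orthonormal set of solutions, which are polynomials times a common Gaussian. The method has since been applied to non-Hermitian models~\cite{FT} and unified with the Lie symmetry analysis of the oscillator~\cite{GN}. Non-quadratic models with polynomial solutions were constructed in~\cite{ZHrat,ZMH}. These also rest on a second-order invariant, and their non-quadratic part is a fixed profile that is translated and dilated. The same rigidity was found for real first-order Darboux transformations in~\cite{Fin}. For stationary rational extensions of the oscillator a classification is available. Using a theorem of Oblomkov~\cite{Obl}, G\'omez-Ullate, Grandati and Milson~\cite{GGM} showed that the regular ones solvable by polynomials come from Wronskians of Hermite polynomials. Their propagators were computed in~\cite{Pup}.

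Here we extend the solution of~\cite{ZH} to the largest class of potentials with solutions of that kind. We assume neither a rational potential, nor an invariant, nor a relation to a stationary system. We construct the potentials and solve them (Result~1), prove that there are no others (Result~2), and single out those that a stationary model or a second-order invariant can reach (Result~3).

Several tools are borrowed. The link between moving poles and the Calogero--Moser system is due to Krichever~\cite{Kri}. We use its matrix form, due to Wilson~\cite{Wil} and studied for a constant harmonic trap in~\cite{Kas}. Without the trap, the rational terms below belong to the lump solutions of the KP-I equation~\cite{Man,Pel}, so we do not claim them as new functions. The place of the Hermite Wronskians in Wilson's theory was established in~\cite{KM,FV}. Our analysis of vanishing orders is a time-dependent version of arguments in~\cite{DG,GFGM}. To our knowledge, the time-dependent classification, the solution in $L^{2}(\mathbb R)$ of the whole class and the criterion of Result~3 are new.

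\section{Nonstationary oscillator and solvability by polynomials}
Let $m(t)=\mu^{2}(t)$ with $\mu>0$, $\Omega^{2}(t)$ and $F(t)$ be smooth real functions on an open interval $J$. The sign of $\Omega^{2}$ is arbitrary. With $\hat p=-i\partial_{x}$, the oscillator Hamiltonian is
\begin{equation}
\hat H_{0}(t)=\frac{\hat p^{2}}{2m}+\frac12m\Omega^{2}x^{2}+Fx .
\label{H0}
\end{equation}
We study the more general equation
\begin{equation}
i\psi_{t}=\hat H(t)\psi,\qquad \hat H(t)=\frac{\hat p^{2}}{2m(t)}+V(x,t),
\label{SE}
\end{equation}
where $V$ is any smooth real function on $\mathbb R\times J$. We write $\mathcal S_{0}=i\partial_{t}-\hat H_{0}$ and $\mathcal S=i\partial_{t}-\hat H$.

Equation~\eqref{SE} is called \emph{solvable by polynomials} if there are a smooth nowhere vanishing function $g(x,t)$ and an integer $k_{0}\geq0$ such that it has solutions
\begin{equation}
g(x,t)\,Q_{k}(x,t),\qquad k=k_{0},k_{0}+1,\ldots,
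\label{def}
\end{equation}
where $Q_{k}$ is a polynomial in $x$, with coefficients smooth in $t$, of degree exactly $k$ at every time.

\section{Point transformation and moving poles}
For smooth real functions $\sigma(t)>0$, $\gamma(t)$ and $\xi(t)$, the point transformation of~\cite{ZH} is
\begin{equation}
\begin{gathered}
y=\frac{\mu x+\gamma}{\sigma},\qquad \tau=\int^{t}\frac{dt'}{\sigma^{2}(t')},\\
\psi(x,t)=\sqrt{\frac{\mu}{\sigma}}\,\exp\left[-i\frac{\mu}{\sigma}\left(\frac{\mathcal W_{\mu}}{2}x^{2}+\mathcal W_{\gamma}x\right)-i\xi\right]\Psi(y,\tau),
\end{gathered}
\label{PT}
\end{equation}
where $\mathcal W_{\mu}=\sigma\dot\mu-\dot\sigma\mu$ and $\mathcal W_{\gamma}=\sigma\dot\gamma-\dot\sigma\gamma$. It is unitary and preserves solvability by polynomials. It relates~\eqref{SE} to the equation with unit mass and potential $\widetilde V(y,\tau)$, where
\begin{equation}
V=\frac{\widetilde V}{\sigma^{2}}+\frac{\mu\dot{\mathcal W}_{\mu}}{2\sigma}x^{2}+\frac{\mu\dot{\mathcal W}_{\gamma}}{\sigma}x+V_{0}(t).
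\end{equation}
The real term $V_{0}$ can be adjusted at will through $\xi$, so potentials are always understood up to such a term. The choice $\widetilde V=\varepsilon y^{2}/2$ gives~\eqref{H0} when
\begin{equation}
\ddot\sigma+\left(\Omega^{2}-\frac{\ddot\mu}{\mu}\right)\sigma=\frac{\varepsilon}{\sigma^{3}},\qquad
\ddot\gamma+\left(\Omega^{2}-\frac{\ddot\mu}{\mu}\right)\gamma=\frac F\mu .
\label{Erm}
\end{equation}
For $\varepsilon=0$ this removes the trap near any given time, and we speak of a \emph{free frame}. For $\varepsilon=1$ the solutions $\sigma$ stay positive on all of $J$. One then obtains the solutions of~\cite{ZH},
\begin{equation}
\phi_{k}(x,t)=\frac{e^{-ik\tau}}{\sqrt{2^{k}k!}}\,H_{k}(y)\,\phi_{0}(x,t),
\label{phik}
\end{equation}
where $H_{k}$ are the Hermite polynomials and $\phi_{0}$ is the image of $\pi^{-1/4}e^{-(y^{2}+i\tau)/2}$. We fix $t_{0}\in J$ and denote by $\hat T_{0}(t)$ the evolution operator of $\hat H_{0}$ from $t_{0}$ to $t$. By~\eqref{PT} it is unitary and preserves the Schwartz space.

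We now let matrices follow the classical motion. Two complex $N\times N$ matrices form a \emph{Calogero--Moser pair} if, for some column $v$ and row $w$,
\begin{equation}
[X,P]=i(vw-1).
\label{CM}
\end{equation}
Scalars stand for multiples of the identity. The equations $\dot X=P/m$ and $\dot P=-m\Omega^{2}X-F$ conserve the commutator. Their solution with data $(X_{0},P_{0})$ at $t_{0}$ is
\begin{equation}
X(t)=a(t)X_{0}+b(t)P_{0}+x_{F}(t),\qquad P(t)=m\dot X(t).
\label{flow}
\end{equation}
Here $a$ and $b$ are the undriven classical trajectories with initial position and momentum $(1,0)$ and $(0,1)$, and $x_{F}$ is the driven one with data $(0,0)$. The functions $a$ and $b$ never vanish together. We define $R=(x-X(t))^{-1}$, $\Theta=\det(x-X(t))$ and
\begin{equation}
V(x,t)=\frac12m\Omega^{2}x^{2}+Fx+U(x,t),\qquad U=\frac1m\tr R^{2}=-\frac1m\,\partial_{x}^{2}\ln\Theta .
\label{V}
\end{equation}

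This family is stable under~\eqref{PT} with~\eqref{Erm}. Indeed, for $Y=(\mu X+\gamma)/\sigma$ one finds
\begin{equation}
Y_{\tau}=\frac\sigma\mu P+\mathcal W_{\mu}X+\mathcal W_{\gamma},\qquad Y_{\tau\tau}=-\varepsilon Y,\qquad [Y,Y_{\tau}]=[X,P],
\label{cov}
\end{equation}
and $\sigma^{2}U=\tr(y-Y)^{-2}$.

Solutions for~\eqref{V} come from the linear invariants of the oscillator~\cite{MMT},
\begin{equation}
\hat A=\alpha x+\beta\hat p+\delta,\qquad \dot\alpha=m\Omega^{2}\beta,\quad \dot\beta=-\alpha/m,\quad \dot\delta=F\beta .
\end{equation}
The corresponding matrix $A=\alpha X+\beta P+\delta$ is constant. Suppose that a function $\phi$ and a column of functions $\chi$ satisfy
\begin{equation}
\mathcal S_{0}\phi=0,\qquad \mathcal S_{0}\chi=0,\qquad (\hat A-A)\chi=v\phi .
\label{aux}
\end{equation}
We have $R_{x}=-R^{2}$ and $R_{t}=RPR/m$, while~\eqref{CM} gives $(x-X)PR=P+iR-ivwR$. Hence, away from the poles,
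\begin{align*}
\mathcal S_{0}(\beta R\chi)&=\frac1m\left[-i\alpha R+i\beta RPR+\beta R^{3}-i\beta R^{2}\hat p\right]\chi\\
&=-\frac imR^{2}\left[\alpha(x-X)-\beta(x-X)PR+i\beta R+\beta\hat p\right]\chi\\
&=-\frac imR^{2}\left[\hat A-A+i\beta vwR\right]\chi=-\frac imR^{2}v\,(\phi+i\beta wR\chi).
\end{align*}
The identity $\tr(R^{2}[X,P])=0$ implies $wR^{2}v=\tr R^{2}$. Multiplying by $iw$, we conclude that
\begin{equation}
\psi=\phi+i\beta\,wR\chi
\label{map}
\end{equation}
satisfies $\mathcal S_{0}\psi=U\psi$, which is~\eqref{SE} with the potential~\eqref{V}.

\subsection{Real potentials without singularities}
\label{sec:reg}
Let $(Z,B)$ be a Calogero--Moser pair of size $n$, with $[Z,B]=i(v_{+}w_{+}-1)$. Assume that all eigenvalues of $Z$ have positive imaginary part. As in the Gram determinant formulas for lumps, we introduce the positive semidefinite matrices
\begin{equation}
G=\int_{0}^{\infty}e^{i\theta Z}v_{+}v_{+}^{\dagger}e^{-i\theta Z^{\dagger}}d\theta,\qquad
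G'=\int_{0}^{\infty}e^{-i\theta Z^{\dagger}}w_{+}^{\dagger}w_{+}e^{i\theta Z}d\theta .
\end{equation}
Since $Z$ and $Z^{\dagger}$ have disjoint spectra, these are the unique solutions of
\begin{equation}
ZG-GZ^{\dagger}=iv_{+}v_{+}^{\dagger},\qquad G'Z-Z^{\dagger}G'=iw_{+}^{\dagger}w_{+}.
\label{Syl}
\end{equation}
It follows that
\begin{equation}
X_{0}=\begin{pmatrix}Z&0\\0&Z^{\dagger}\end{pmatrix},\quad
P_{0}=\begin{pmatrix}B&G\\-G'&B^{\dagger}\end{pmatrix},\quad
v=\begin{pmatrix}v_{+}\\w_{+}^{\dagger}\end{pmatrix},\quad w=(w_{+},v_{+}^{\dagger})
\label{adm}
\end{equation}
satisfy~\eqref{CM} with $N=2n$. We call such a pair \emph{admissible}, and we set $\Theta=1$ for $n=0$. For instance, take distinct $z_{1},\ldots,z_{n}$ in the upper half-plane and any complex $p_{1},\ldots,p_{n}$. With $z_{n+j}=\bar z_{j}$ and $p_{n+j}=\bar p_{j}$, an admissible pair is
\begin{equation}
X_{0}=\operatorname{diag}(z_{1},\ldots,z_{2n}),\qquad (P_{0})_{jj}=p_{j},\qquad (P_{0})_{jl}=\frac{i}{z_{j}-z_{l}}\quad(j\neq l),
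\label{generic}
\end{equation}
with all entries of $v$ and $w$ equal to one.

Exchanging the two blocks in~\eqref{adm} turns $(X_{0},P_{0})$ into $(X_{0}^{\dagger},P_{0}^{\dagger})$, so $\Theta$ is real. To see that it has no real zeros, let $x,a,b$ be real numbers with $b\neq0$, and put $E=x-aZ-bB$. A vector $(\zeta,\eta)$ in the kernel of $x-aX_{0}-bP_{0}$ obeys
\begin{equation}
E\zeta=bG\eta,\qquad E^{\dagger}\eta=-bG'\zeta .
\end{equation}
Computing $\eta^{\dagger}E\zeta$ from each equation gives $\eta^{\dagger}G\eta+\zeta^{\dagger}G'\zeta=0$, so $G\eta=G'\zeta=0$. Thus $E\zeta=0$ and $w_{+}Z^{j}\zeta=0$ for all $j\geq0$. From $[E,Z]=ib(v_{+}w_{+}-1)$, induction gives $EZ^{j}\zeta=-ibjZ^{j-1}\zeta$. For a polynomial $f$, the relation $f(Z)\zeta=0$ therefore implies $f'(Z)\zeta=0$. Differentiating the characteristic polynomial of $Z$ repeatedly, we get $\zeta=0$. The same argument for $(Z^{\dagger},B^{\dagger})$ gives $\eta=0$. The case $b=0$ is immediate, and so
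\begin{equation}
aX_{0}+bP_{0}\ \text{has no real eigenvalue for real }(a,b)\neq(0,0).
\label{noreal}
\end{equation}
By~\eqref{flow}, $\Theta>0$ on $\mathbb R\times J$. The poles never reach the real axis, whatever the mass, frequency and force.

\subsection{Propagator, orthonormal set of solutions and invariants}
Let the pair be admissible, and let $\hat x_{0}(t)=\hat T_{0}x\hat T_{0}^{\dagger}$ be the linear invariant that equals $x$ at $t_{0}$. For this invariant $\beta=-b$ and $A=X_{0}$. Given a Schwartz function $f$, conditions~\eqref{aux} hold with $\phi=\hat T_{0}f$ and $\chi=\hat T_{0}(x-X_{0})^{-1}vf$. Then~\eqref{map} is a Schwartz solution with initial value $f$.

The term $U$ is real, bounded, and continuous in $t$ in the supremum norm. The Dyson series thus defines a unitary evolution operator $\hat T(t)$ for $\hat H$. Our solution satisfies the associated Duhamel equation, so it equals $\hat Tf$. That is,
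\begin{equation}
\hat T(t)=\hat T_{0}(t)-ib(t)\,w\,(x-X(t))^{-1}\,\hat T_{0}(t)\,(x-X_{0})^{-1}v .
\label{T}
\end{equation}
When $b(t)=0$ the two evolutions coincide. When $b(t)\neq0$ the operator $\hat T_{0}$ has a Gaussian kernel $K_{0}$, and the kernel of $\hat T$ is
\begin{equation}
K(x,t;x',t_{0})=K_{0}(x,t;x',t_{0})\left[1-ib(t)\,w\,(x-X(t))^{-1}(x'-X_{0})^{-1}v\right].
\end{equation}

Put $q(x)=\Theta(x,t_{0})$ and let $\adj$ denote the adjugate matrix. Since $q(x)(x-X_{0})^{-1}=\adj(x-X_{0})$, equation~\eqref{T} gives
\begin{equation}
\hat Tq=\hat D\hat T_{0},\qquad \hat D(t)=q(\hat x_{0})-ib\,wR\,\adj(\hat x_{0}-X_{0})\,v,
\label{D}
\end{equation}
where $\hat D$ is a differential operator of order at most $2n$. Let $\pi_{k}$ be the orthonormal polynomials for the weight $q^{2}(x)|\phi_{0}(x,t_{0})|^{2}$. They are computed from finitely many Gaussian moments. We define
\begin{equation}
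\psi_{k}(x,t)=\hat D(t)\,\pi_{k}(\hat x_{0}(t))\,\phi_{0}(x,t),\qquad k=0,1,\ldots
\label{psik}
\end{equation}
By~\eqref{D}, these are the solutions with the orthonormal initial values $q\pi_{k}\phi_{0}(\cdot,t_{0})$. If $f\in L^{2}(\mathbb R)$ is orthogonal to all those values, the Fourier transform of $\bar fq\phi_{0}(\cdot,t_{0})$ is entire and all its derivatives vanish at the origin. Hence $f=0$. By unitarity, the $\psi_{k}$ form an orthonormal basis at every time.

Acting on a polynomial times $\phi_{0}$, the operator $\hat x_{0}$ raises the degree by exactly one. Indeed, it multiplies the leading coefficient by $\alpha-\beta\mu\mathcal W_{\mu}/\sigma+i\beta\mu^{2}/\sigma^{2}$, and the real numbers $\alpha,\beta$ are not both zero. The second term of $\hat D$ contributes only lower degrees, so
\begin{equation}
\psi_{k}=\frac{\phi_{0}}{\Theta}\,Q_{k+4n},\qquad \deg Q_{k+4n}=k+4n .
\label{deg}
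\end{equation}

Finally, let $\hat O(t)=\hat T_{0}\hat O(t_{0})\hat T_{0}^{\dagger}$ be any invariant of $\hat H_{0}$ that is polynomial in $x$ and $\hat p$. On the Schwartz space, \eqref{D} gives
\begin{equation}
\hat D\hat O\hat D^{\dagger}=\hat T\,q\,\hat O(t_{0})\,q\,\hat T^{\dagger},
\label{inv}
\end{equation}
so the differential operator on the left is an invariant of $\hat H$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For every admissible pair and all $m$, $\Omega^{2}$ and $F$, the potential~\eqref{V} is real, smooth and solvable by polynomials. Its evolution operator is~\eqref{T}, the solutions~\eqref{psik} form an orthonormal basis of $L^{2}(\mathbb R)$ at every time, and the operators~\eqref{inv} are constants of motion.}
\medskip

For $n=0$ we have $\hat D=1$. We then recover the invariant of~\cite{ZH} and, up to constant phases, the solutions~\eqref{phik}.

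\subsection{Completeness of the list of potentials}
Now let~\eqref{SE} be any equation solvable by polynomials. We show in four steps that it is one of those above.

\paragraph{Behavior at infinity.}
With $h=g_{x}/g$ and $\varrho=V-ig_{t}/g-g_{xx}/(2mg)$, the polynomials in~\eqref{def} satisfy
\begin{equation}
\mathcal LQ_{k}=0,\qquad \mathcal L=g^{-1}\mathcal Sg=i\partial_{t}+\frac1{2m}\partial_{x}^{2}+\frac hm\partial_{x}-\varrho .
\label{L}
\end{equation}
Two consecutive equations form a linear system for $h$ and $\varrho$. Its determinant is proportional to $\Delta=\Wr(Q_{k},Q_{k+1})$, which has degree exactly $2k$ at all times. By Cramer's rule, $h$ and $\varrho$ are rational in $x$ with denominator $\Delta$, and $h=O(x)$, $\varrho=O(1)$ at infinity. Thus
\begin{equation}
V_{x}=\varrho_{x}+ih_{t}+\frac{(h_{x}+h^{2})_{x}}{2m}=m\Omega^{2}x+F+O(1/x)
\end{equation}
is rational, and its Laurent coefficients at infinity are real and smooth on $J$. The last equality defines $\Omega^{2}$ and $F$. We pass to a free frame and keep the letters $x,t$, so that $m=1$ and $V_{x}=O(1/x)$.

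It suffices to obtain~\eqref{V}, for some Calogero--Moser pair, on some subinterval of each time interval. In that case the coefficient of $x^{-j}$ in $V_{x}$ has vanishing $j$-th time derivative on a dense set, because $X$ is affine in $t$. The coefficient is smooth, so it is a polynomial. Hence~\eqref{V} extends from one subinterval to the whole frame. It then extends to $J$ through overlapping frames, by~\eqref{cov}. We may therefore shrink the time interval freely.

\paragraph{Behavior at a pole.}
After shrinking, the distinct zeros of $\Delta$ are smooth functions of $t$. Let $z(t)$ be one of them and put $u=x-z(t)$. The span $\mathcal P(t)$ of the $Q_{k}(\cdot,t)$ has codimension $k_{0}$ in $\mathbb C[x]$. Thus the set $\Gamma(t)$ of vanishing orders at $z(t)$ of its nonzero elements misses at most $k_{0}$ nonnegative integers.

The dimension of $\mathcal P(t)$ modulo $u^{j}$ is the number of elements of $\Gamma(t)$ below $j$. It is bounded and lower semicontinuous in $t$, hence locally constant on a dense open set. By Baire's theorem, some time $t_{1}$ lies in all these sets, for all $j$ and all zeros. Let $\Gamma=\Gamma(t_{1})$, let $M$ exceed all its gaps, and put $d=\deg\Delta+2$. The operator $\mathcal L$ lowers the order in $u$ by at most $d$. We shrink the interval around $t_{1}$ so that the dimensions with $j\leq M+d$ are constant. Then the space of formal series
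\begin{equation}
L(t)=\mathcal P(t)+u^{M}\mathbb C[[u]]=\mathcal P(t)+u^{M+d}\mathbb C[[u]]
\end{equation}
has the set of orders $\Gamma$ at each time.

By a \emph{section} we mean a series in $u$, with smooth coefficients, that lies in $L(t)$ for each $t$. Since the dimensions are constant, there is a section $u^{j}+O(u^{j+1})$ for each $j\in\Gamma$. For the same reason, near $t_{1}$ every section has the form $\sum c_{k}(t)Q_{k}+O(u^{M+d})$, with finitely many smooth $c_{k}$. Its image under $\mathcal L$ is $i\sum\dot c_{k}Q_{k}+O(u^{M})$. So $\mathcal L$ maps sections to sections.

At a fixed time, let $\nu\geq2$ be the least integer such that $u^{\nu-1}h$ and $u^{\nu}\varrho$ are regular at $u=0$. Then
\begin{equation}
\mathcal L\left(u^{j}+\cdots\right)=I(j)\,u^{j-\nu}+\cdots,
\end{equation}
where $I$ is a nonzero polynomial of degree at most two. For $j\in\Gamma$, either $j-\nu\in\Gamma$ or $I(j)=0$. The least element of $\Gamma$ in each residue class modulo $\nu$ is thus a root of $I$, which forces $\nu=2$. The two roots have opposite parity, say $j_{0}$ and $j_{0}+2s+1$ with $s\geq0$, and
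\begin{equation}
\Gamma=\{j_{0},j_{0}+2,\ldots\}\cup\{j_{0}+2s+1,j_{0}+2s+3,\ldots\}.
\end{equation}
Since $I(j)=j(j-1)/2+j\operatorname{Res}_{z}h+\text{const}$, the sum of the roots gives $\operatorname{Res}_{z}h=-j_{0}-s$.

We see that $h$ has only simple poles, with integer residues. Hence $g$ is a rational function times the exponential of a polynomial of degree at most two. Consequently $V$ is rational, with poles among the zeros of $\Delta$. After removing a function of time we have $V=U=O(1/x)$.

The space $\Lambda_{z}(t)=gL(t)$ has the orders $\{-s,-s+2,\ldots\}\cup\{s+1,s+3,\ldots\}$. This set contains $\lceil s/2\rceil$ negative integers and misses as many nonnegative ones. Therefore, for $M$ large,
\begin{equation}
u^{M}\mathbb C[[u]]\subset\Lambda_{z}\subset u^{-M}\mathbb C[[u]],\qquad \dim\left(\Lambda_{z}/u^{M}\mathbb C[[u]]\right)=M .
\label{Gr}
\end{equation}
Moreover, $\mathcal S$ maps sections of $\Lambda_{z}$ to sections of $\Lambda_{z}$.

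\paragraph{Motion of the poles.}
Spaces~\eqref{Gr} at finitely many points define a point of the adelic Grassmannian. Wilson's parametrization of that set~\cite{Wil} states the following. \emph{For all but finitely many $\kappa\in\mathbb C$ there is a unique rational function $r(x)$, with poles only at the given points and $r(\infty)=1$, such that $e^{i\kappa x}r\in\Lambda_{z}$ for each $z$. It has the form}
\begin{equation}
r=1+iw(x-X)^{-1}(\kappa-P)^{-1}v
\label{BA}
\end{equation}
\emph{for a Calogero--Moser pair independent of $\kappa$. Two pairs give the same function~\eqref{BA} only if they are simultaneously conjugate.} Here $e^{i\kappa x}r$ is the stationary Baker function. Wilson's variables $(x,z)$ and matrices $(X,Z)$ are our $(i\kappa,x)$ and $(-iP,-X)$.

We apply this at each time. The conditions on $r$ are a square linear system for its principal parts, with coefficients polynomial in $\kappa$ and smooth in $t$. We shrink the interval so that the determinant has constant degree in $\kappa$ and bounded roots. Then $r$ is smooth in $t$ for large $|\kappa|$, and so are its expansion coefficients at $\kappa=\infty$. The function
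\begin{equation}
\mathcal S\left(e^{i\kappa x-i\kappa^{2}t/2}r\right)=e^{i\kappa x-i\kappa^{2}t/2}\left(ir_{t}+\tfrac12r_{xx}+i\kappa r_{x}-Ur\right)
\end{equation}
lies in every $\Lambda_{z}$. The last bracket is rational, has no other poles and vanishes at infinity. It could be added to $r$, so by uniqueness it is zero. By~\eqref{BA} we may write $r=1+\sum_{l\geq1}r_{l}\kappa^{-l}$ with $r_{l}=\sum_{j\geq1}r_{jl}(t)x^{-j}$, and we obtain
\begin{equation}
U=i\partial_{x}r_{1},\qquad i\partial_{x}r_{l+1}=Ur_{l}-i\partial_{t}r_{l}-\tfrac12\partial_{x}^{2}r_{l}\quad(l\geq1).
\label{rec}
\end{equation}

These equations have two consequences. First, $U$ determines $r$, because each $r_{l}$ vanishes at infinity. Second, the coefficient of $x^{-j}$ expresses $\dot r_{jl}$ through the $r_{j'l'}$ with $j'<j$. By induction on $j$, the value of $r$ at one time $t_{2}$ determines $r$ and $U$ on the whole interval.

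Let $(X_{2},P_{2})$ be the pair at $t_{2}$ and put $X(t)=X_{2}+(t-t_{2})P_{2}$. We use~\eqref{map} with $\hat A=\hat p$, $\phi=e^{i\kappa x-i\kappa^{2}t/2}$ and $\chi=(\kappa-P_{2})^{-1}v\phi$. It shows that the function~\eqref{BA} of the pair $(X(t),P_{2})$ solves~\eqref{rec} with the potential $\tr R^{2}$. This function agrees with $r$ at $t_{2}$. Hence $U=\tr R^{2}$, which establishes~\eqref{V}.

\paragraph{Reality.}
Since $U$ is real, the Calogero--Moser pair $(X^{\dagger},P^{\dagger})$ produces the same $U$ and therefore the same $r$. By Wilson's theorem there is a matrix $C$ with $CXC^{-1}=X^{\dagger}$ and $CPC^{-1}=P^{\dagger}$. The relations~\eqref{flow} and~\eqref{cov} have real coefficients, so the same holds for $(X_{0},P_{0})$ in the original variables.

As $V$ is smooth, $X_{0}$ has no real eigenvalue. Choose a basis with $X_{0}=\operatorname{diag}(Z,Z_{-})$, where the two spectra lie in the upper and lower half-planes. Let $B$ and $B_{-}$ be the diagonal blocks of $P_{0}$, and $v_{\pm}$, $w_{\pm}$ the blocks of $v$, $w$. By~\eqref{CM}, $(Z,B)$ and $(Z_{-},B_{-})$ are Calogero--Moser pairs.

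The diagonal blocks of $C$ intertwine matrices with disjoint spectra, so they vanish. Its upper right block then conjugates $(Z_{-},B_{-})$ into $(Z^{\dagger},B^{\dagger})$, and we may take these two pairs equal. This gives $v_{-}w_{-}=w_{+}^{\dagger}v_{+}^{\dagger}$. Rescaling the second half of the basis, we get $v_{-}=w_{+}^{\dagger}$ and $w_{-}=v_{+}^{\dagger}$. The off-diagonal blocks of~\eqref{CM} are now the equations~\eqref{Syl}, so the pair is admissible.

The potential also determines $(X_{0},P_{0})$, and hence $(Z,B)$, up to conjugation. The classes of pairs of size $n$ form a smooth variety of complex dimension $2n$~\cite{Wil}, and our condition on $Z$ is open. We arrive at the classification.

\medskip\noindent\textbf{Result 2.} \emph{Equation~\eqref{SE}, with a smooth real potential, is solvable by polynomials if and only if $V$ is given by~\eqref{V}, up to a function of time, for some $\Omega^{2}$, $F$ and some admissible pair~\eqref{adm}. The data $(Z,B)$ are unique up to conjugation. For fixed $m$, $\Omega^{2}$, $F$ and $n$, these potentials form a manifold of real dimension $4n$.}

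\subsection{Potentials related to a stationary system}
Let $n\geq1$. Suppose that on some subinterval a transformation~\eqref{PT} makes the potential stationary. By Result~2,
\begin{equation}
\widetilde V=\tfrac12\varepsilon y^{2}+fy+\tr(y-Y(\tau))^{-2},\qquad Y_{\tau\tau}=-\varepsilon Y-f,
\end{equation}
where $\varepsilon$, $f$ and the spectrum of $Y$ are constant. By analyticity the spectrum is constant for all real $\tau$.

If $\varepsilon=0$, the trace gives $f=0$, and the limit of $Y/\tau$ as $\tau\to\infty$ is nilpotent. If $\varepsilon=-\omega^{2}<0$, we shift $y$ to make $f=0$, and the limit of $e^{-\omega\tau}Y$ is nilpotent. Each limit is a nontrivial real combination of the initial values of $Y$ and $Y_{\tau}$, which contradicts~\eqref{noreal}. Thus $\varepsilon>0$, and a shift and a scaling give $\varepsilon=1$, $f=0$.

In these variables, take $\phi_{0}$ to be the ground state of the stationary oscillator. The solutions~\eqref{psik} are then finite Fourier sums in $\tau$. Each nonzero Fourier component is a square-integrable eigenfunction, equal to $e^{-y^{2}/2}/\det(y-Y)$ times a polynomial. By~\eqref{deg}, all degrees from $4n$ on occur.

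We can now use Theorem~1.1 of~\cite{GGM}. It concerns potentials equal to $y^{2}/2$ plus a real rational function that vanishes at infinity and has no real poles. If the square-integrable eigenfunctions include a fixed function times polynomials of all but finitely many degrees, then the potential is $y^{2}/2-\partial_{y}^{2}\ln W$, with
\begin{equation}
W(y)=\Wr\left(H_{k_{1}},H_{k_{1}+1},\ldots,H_{k_{l}},H_{k_{l}+1}\right).
\label{KA}
\end{equation}
In our case this means that, up to a time-dependent factor,
\begin{equation}
\Theta(x,t)=W\left(\frac{\mu x+\gamma}{\sigma}\right),
\label{rigid}
\end{equation}
where $\sigma$ and $\gamma$ solve~\eqref{Erm} with $\varepsilon=1$. By~\eqref{cov} and analyticity in $\tau$, this holds on all of $J$. Conversely, \eqref{rigid} makes $\widetilde V$ stationary, and the image of the stationary Hamiltonian is a second-order invariant.

Next suppose that on some subinterval there is a formally Hermitian invariant $\hat I=c_{2}\partial_{x}^{2}+c_{1}\partial_{x}+c_{0}$, with smooth coefficients, that is not a constant. We argue as in the classical problem~\cite{LL}. The transformation with $\sigma=\mu$ and $\gamma=0$ makes $m=1$, and $[\mathcal S,\hat I]=0$ becomes
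\begin{equation}
\begin{gathered}
\partial_{x}c_{2}=0,\qquad i\dot c_{2}+\partial_{x}c_{1}=0,\qquad i\partial_{t}c_{1}+\partial_{x}c_{0}+2c_{2}V_{x}=0,\\
i\partial_{t}c_{0}+\tfrac12\partial_{x}^{2}c_{0}+c_{2}V_{xx}+c_{1}V_{x}=0 .
\end{gathered}
\label{det}
\end{equation}
If $c_{2}\equiv0$, then $c_{1}$ depends only on $t$ and $c_{1}V_{x}$ is a polynomial in $x$. Since $n\geq1$, this forces $c_{1}=0$ and $\hat I$ constant, which was excluded.

So, after a change of sign if needed, $c_{2}=-\sigma^{2}/2\neq0$ on a subinterval. The transformation with this $\sigma$ makes $c_{2}=-1/2$, and then $c_{1}$ is an imaginary function of time. A further transformation with $\sigma=1$ adds $i\dot\gamma$ to $c_{1}$, so we can make $c_{1}=0$. Now~\eqref{det} says that $c_{0}$ is stationary and that $V-c_{0}$ depends only on time. This is the situation treated above.

There are finitely many Wronskians~\eqref{KA} of degree $2n$, up to constant factors, because they are labeled by partitions of $2n$ (see~\cite{FV}). The solutions $(\sigma,\gamma)$ depend smoothly on four real constants. Comparing with the dimension in Result~2, we obtain the last statement.

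\medskip\noindent\textbf{Result 3.} \emph{For a potential of Result~2 with $n\geq1$, the following are equivalent:}
\begin{enumerate}
\item[(i)] \emph{on some time interval it is the image of a stationary potential under~\eqref{PT};}
\item[(ii)] \emph{on some time interval it has a nonconstant Hermitian differential invariant of order at most two;}
\item[(iii)] \emph{$\Theta$ has the form~\eqref{rigid} on $J$.}
\end{enumerate}
\emph{For given $m$, $\Omega^{2}$, $F$ and $n$, such potentials form finitely many families with four parameters. For $n\geq2$ they have measure zero in the $4n$-dimensional manifold of solvable potentials.}
\medskip

As an example, take $F=0$ and $n=2$. In~\eqref{generic}, let the $z_{j}$ be the four roots of $z^{4}=-3/4$, and let $p_{j}=\lambda z_{j}^{2}$ with $\lambda$ real. We expand $\Theta$ in the principal minors of the off-diagonal part of $bP_{0}$, which is antisymmetric. The minors of sizes $0$, $2$ and $4$ contribute
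\[
\left(x^{2}+\tfrac34\lambda^{2}b^{2}\right)^{2}+3\lambda a^{2}bx+\tfrac34a^{4},\qquad b^{2}\left(\tfrac32a^{2}-\lambda bx\right),\qquad \tfrac34b^{4},
\]
respectively. For any mass and frequency we thus have
\begin{equation}
\Theta=\left(x^{2}+\tfrac34\lambda^{2}b^{2}\right)^{2}+\lambda b\,(3a^{2}-b^{2})\,x+\tfrac34\,(a^{2}+b^{2})^{2}.
\label{ex}
\end{equation}
In particular, $m=\Omega=1$ and $t_{0}=0$ give
\begin{equation}
V(x,t)=\frac{x^{2}}2-\partial_{x}^{2}\ln\left[\left(x^{2}+\tfrac34\lambda^{2}\sin^{2}t\right)^{2}+\lambda x\sin3t+\tfrac34\right].
\end{equation}
For $\lambda=0$ this is the stationary extension with $\Wr(H_{2},H_{3})=32x^{4}+24$.

The polynomials~\eqref{KA} are even, so~\eqref{rigid} would make~\eqref{ex} symmetric about a point. That point must be $x=0$, because~\eqref{ex} has no cubic term. For $\lambda\neq0$, however, the linear term is nonzero for small $t-t_{0}\neq0$. These potentials are therefore solved exactly by Result~1, although they satisfy neither (i) nor (ii).

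\section{Concluding remarks}
The oscillator with time-dependent mass is the first member of a hierarchy that contains every smooth real potential on the line solvable by polynomials. The only differential equation to be integrated for any member is the classical equation of the oscillator. The point transformation still removes the time dependence of the mass, frequency and force. For $n\geq2$, however, it generally leaves a motion of the poles relative to each other, and this is why the stationary models reach so small a part of the hierarchy.

The classification concerns solutions of the form~\eqref{def}. It does not cover singular potentials, or extensions whose solutions involve other transcendental functions, such as the non-rational families in~\cite{ZHrat,ZMH}. We also do not claim that the basis~\eqref{psik} diagonalizes the invariants~\eqref{inv} when $n\geq1$. The spectra of those invariants, and the analogous classification for the singular oscillator on the half-line, are natural next problems.

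\end{document}
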